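\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\M}{\mathcal{M}}

\title{{\bf On the number of simultaneous SDRs of an array of sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Put a set of size $n$ in each cell of an $n\times n$ array. Dinitz asked whether one element can be chosen from each cell so that every row and every column receives a system of distinct representatives (SDR). Galvin proved that this is possible. More generally, he proved that the edges of a bipartite graph of maximum degree at most $k$ can be properly colored from any lists of size $k$. In this paper, we count the solutions. If the graph is simple and has $m$ edges, then there are at least $(ck/\log^2 (2k))^m$ such colorings, where $c>0$ is an absolute constant, and there are clearly at most $k^m$. In particular, every instance of the Dinitz problem has $n^{(1-o(1))n^2}$ solutions. We also show that Chang's conjecture on the number of SDRs of a $(t,n)$-family, proved by He and Lu, remains true for independent SDRs in an arbitrary matroid.
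\end{abstract}

\section{Introduction}

Given finite sets $A_1,\ldots,A_n$, a choice of pairwise different elements $x_i\in A_i$ is called a {\it system of distinct representatives} (SDR). P.~Hall \cite{phall} characterized the families that have an SDR, and it is natural to ask how many SDRs a given hypothesis guarantees. M.~Hall \cite{mhall} showed that $n$ sets of size $n$ have at least $n!$ SDRs, and he used this to obtain a lower bound on the number of Latin squares. Chang \cite{chang} considered {\it $(t,n)$-families}, in which any $s\ge1$ of the sets have at least $s+t$ elements in their union. He conjectured that the least number of SDRs of such a family is
$$U(t,n)=\sum_{j=0}^{t}\binom tj\binom nj j!,$$
and He and Lu \cite{helu} proved the conjecture. These results concern a single family of sets. Our main subject is the two-dimensional problem, in which many overlapping families must be represented at once.

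Let $G$ be a simple bipartite graph with $m$ edges and maximum degree $\Delta\le k$, and let each edge $e$ have a list $L(e)$ of $k$ colors. An {\it $L$-coloring} is a map $\psi$ with $\psi(e)\in L(e)$ that gives different colors to adjacent edges. Thus $\psi$ is an SDR of the lists at every vertex. Denote by $N(G,L)$ the number of $L$-colorings. Galvin's theorem \cite{galvin} says that $N(G,L)\ge1$. The case $G=K_{n,n}$, $k=n$ is the problem of Dinitz. If in this case all lists are equal, then $N(G,L)$ is the number of Latin squares of order $n$, which is $((1+o(1))n/\ee^2)^{n^2}$ (see \cite[Chapter 17]{lintwilson}).

Much less is known about $N(G,L)$ for arbitrary lists. Greedy coloring gives $N(G,L)\ge(k-2\Delta+2)^m$ when $k\ge2\Delta-1$. Donner \cite{donner} showed that equal lists give the fewest colorings when $k$ is large enough in terms of $G$. The probabilistic method of Kahn \cite{kahn} requires $k\ge(1+\varepsilon)\Delta$. None of these applies when $k=\Delta$, and we know of no earlier bound for this case that is better than $C^m$ with a constant $C$. In this paper, we will prove that
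\begin{equation}\label{main}
\left(\frac{\ee^{-29}\,k}{(1+\log_2k)^2}\right)^{m}\le N(G,L)\le k^m
\end{equation}
for all $G$, all $k\ge\Delta$ and all lists. Hence $\log N(G,L)=(1-o(1))\,m\log k$ as $k\to\infty$, uniformly in $G$ and $L$.

Galvin's proof starts from an ordinary edge coloring $\varphi$ and converts it into an $L$-coloring $\psi$ by means of stable matchings. There are many choices of $\varphi$, but a large number of them may lead to the same $\psi$. We show that this can happen only when the conversion leaves the edges with colors to spare. A randomized conversion turns the spare colors into new choices, and these choices make up for the loss, apart from the logarithmic factor in (\ref{main}).

In the last section, we return to $(t,n)$-families. Rado \cite{rado} extended Hall's theorem to matroids, and we prove the corresponding extension of Chang's conjecture, together with the case of equality. That section is independent of the others.

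We now fix the notation for Sections 2--5. The vertices in the two parts of $G$ are called {\it rows} and {\it columns}, and $G$ has no isolated vertices. Colors are integers and $\log$ is the natural logarithm. A {\it labeling} is a map $\varphi$ from the edges to $\{1,\ldots,k\}$ that gives different labels to adjacent edges. Following Galvin, we say that $f$ {\it dominates} $e$ if $e$ and $f$ share a row and $\varphi(f)<\varphi(e)$, or if they share a column and $\varphi(f)>\varphi(e)$. The number of edges that dominate $e$ is at most $(\varphi(e)-1)+(k-\varphi(e))=k-1$.

\section{Labelings of a bipartite graph}

Call $G$ {\it full} if every degree is greater than $k/2$ and at most $k$. In a full graph, each of the two parts has at most $2m/k$ vertices.

We first show that it suffices to consider full graphs. Let $h=k!$ and take $h^2$ disjoint copies of $(G,L)$, indexed by the pairs $(p,q)$ with $1\le p,q\le h$. For a vertex $v$ of $G$, let $g=\lfloor k/\deg v\rfloor$ and divide $\{1,\ldots,h\}$ into groups of size $g$. If $v$ is a row, identify the copies of $v$ that have the same $q$ and have $p$ in the same group. If $v$ is a column, do the same with $p$ and $q$ interchanged. Call the result $(G^*,L^*)$.

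The new degree $g\deg v$ is at most $k$. It is at least $\deg v$ and greater than $k-\deg v$, so it exceeds $k/2$. Two edges of $G^*$ with the same ends are copies of one edge of $G$, with the same $q$ and the same $p$, so they coincide. Hence $G^*$ is simple and full. It has $h^2m$ edges, and since identification only adds constraints,
\begin{equation}\label{copies}
N(G^*,L^*)\le N(G,L)^{h^2}.
\end{equation}

We use the theorem of Egorychev \cite{egorychev} and Falikman \cite{falikman}, which says that a doubly stochastic matrix of order $\nu$ has permanent at least $\nu!/\nu^\nu$.

\begin{theorem}\label{th1}
A full graph with $m$ edges has at least $(k/\ee^4)^m$ labelings.
\end{theorem}
\begin{proof}
Let $\nu$ be the size of the larger part, so that $\nu k\le2m$. Add vertices and edges to obtain a $k$-regular bipartite multigraph $G'$ with $\nu$ vertices in each part. A $j$-regular bipartite multigraph on these vertices has at least $j^\nu\nu!/\nu^\nu\ge(j/\ee)^\nu$ perfect matchings. Removing perfect matchings one at a time, we see that $G'$ has at least $(k!/\ee^k)^\nu\ge(k/\ee^2)^{\nu k}$ labelings. Each labeling of $G$ has at most $k^{\nu k-m}$ extensions to $G'$. Therefore $G$ has at least $k^m\ee^{-2\nu k}\ge(k/\ee^4)^m$ labelings.
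\end{proof}

\section{Colorings compatible with a labeling}

Let $\varphi$ be a labeling and $\psi$ an $L$-coloring. For an edge $e$ and a color $c$, let $d(e,c)\in\{0,1,2\}$ be the number of edges of color $c$ that dominate $e$. We say that $c$ is {\it skipped} by $e$ if $c\in L(e)$ and $d(e,c)=0$. The {\it excess} of $c$ at $e$ is $d(e,c)-1$ if $c\in L(e)$ and $d(e,c)\ge1$, and it is $d(e,c)$ otherwise. Define
$$
\begin{aligned}
\alpha(e)&=\text{the number of colors $c<\psi(e)$ skipped by $e$},\\
\beta(e)&=\text{the total excess at $e$ of the colors $c<\psi(e)$}.
\end{aligned}
$$
Note that $0\le\beta(e)\le k-1$. We call $\varphi$ and $\psi$ {\it compatible} if $\alpha(e)\le\beta(e)$ for every edge $e$, and we put
$$W(\varphi,\psi)=\prod_e\frac1{1+\beta(e)}.$$

The theorem of Gale and Shapley \cite{galeshapley} gives the following fact, which is also the key to Galvin's proof. Every set $S$ of edges contains a matching $M$ such that each edge of $S-M$ is dominated by an edge of $M$. For each $S$ we fix one such matching and call it the {\it kernel} of $S$.

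\begin{theorem}\label{th2}
For every labeling $\varphi$, the sum of $W(\varphi,\psi)$ over the $L$-colorings $\psi$ compatible with $\varphi$ is at least $1$.
\end{theorem}
\begin{proof}
Give each edge $e$ an independent uniform random number $\theta_e\in[0,1)$. We process the colors in increasing order. For an uncolored edge $e$, let $a(e)$ be the number of processed colors skipped by $e$, and let $b(e)$ be the total excess of the processed colors at $e$. Both are $0$ at the start, and neither can decrease.

When the color $c$ is processed, call an uncolored edge $e$ {\it active} if $c\in L(e)$ and
\begin{equation}\label{active}
a(e)+1>\theta_e\,(b(e)+1).
\end{equation}
Give the color $c$ to the kernel of the set of active edges.

We claim that, as long as $e$ is uncolored,
\begin{equation}\label{invariant}
a(e)\le\theta_e\,(b(e)+1).
\end{equation}
This holds at the start. Suppose that $a(e)$ increases when $c$ is processed. Then $c\in L(e)$, the edge $e$ remains uncolored, and no edge of the kernel dominates $e$. So $e$ was not active and (\ref{active}) failed, which means that (\ref{invariant}) still holds after the increase. This proves the claim. Since $\theta_e<1$, it follows that $a(e)\le b(e)$.

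Suppose that some edge $e$ is never colored. Sum $d(e,c)$ over all colors $c$. Each of the $k-a(e)$ colors of $L(e)$ that are not skipped contributes $1$ plus its excess, and every other color contributes just its excess. Hence $e$ is dominated by $k-a(e)+b(e)\ge k$ colored edges, which is impossible. Thus the process always ends with an $L$-coloring $\psi$.

At the moment when $e$ is colored, we have $a(e)=\alpha(e)$ and $b(e)=\beta(e)$. So $\psi$ is compatible with $\varphi$, and (\ref{active}) and (\ref{invariant}) give
$$\frac{\alpha(e)}{1+\beta(e)}\le\theta_e<\frac{\alpha(e)+1}{1+\beta(e)}.$$
These intervals are determined by $\varphi$ and $\psi$. Therefore the process produces a given $\psi$ with probability at most $W(\varphi,\psi)$. The probabilities add up to $1$, and the theorem follows.
\end{proof}

\section{Labelings compatible with a coloring}

Now we fix the $L$-coloring $\psi$ and let the labeling vary. The point is that the labels in the column of an edge $e$ nearly determine how $e$ compares with the edges of smaller color in its row.

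Let $e$ and $f$ share a row, with $\psi(f)<\psi(e)$. We say that $e$ {\it predicts} $\varphi(f)<\varphi(e)$ if $\psi(f)\in L(e)$ and no edge of color $\psi(f)$ in the column of $e$ dominates $e$. Otherwise $e$ predicts $\varphi(f)>\varphi(e)$. Since $\psi$ and $L$ are fixed, the predictions of $e$ depend only on the labels in the column of $e$.

If a prediction of the first kind is false, then $\psi(f)$ is skipped by $e$. If a prediction of the second kind is false, then $f$ dominates $e$, and either $\psi(f)\notin L(e)$ or $d(e,\psi(f))=2$. In that case $\psi(f)$ has positive excess at $e$. The edges in a row have different colors. Hence, when $\varphi$ is compatible with $\psi$,
\begin{equation}\label{false}
\text{the edge $e$ makes at most $\alpha(e)+\beta(e)\le2\beta(e)$ false predictions.}
\end{equation}

We will use (\ref{false}) to describe $\varphi$ briefly, revealing the columns in a random order. This use of entropy follows Radhakrishnan \cite{radhakrishnan} and Linial and Luria \cite{linialluria}. Besides the chain rule, we need only the following standard fact. If $Q(\cdot\mid y)$ is nonnegative and has sum at most $1$ for each $y$, then $H(X\mid Y)\le\mathbb E[-\log Q(X\mid Y)]$.

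\begin{theorem}\label{th3}
Let $G$ be full and let $J=1+\lfloor\log_2k\rfloor$. For every $L$-coloring $\psi$, the sum of $W(\varphi,\psi)$ over the labelings $\varphi$ compatible with $\psi$ is at most $(\ee^{25}J^2)^m$.
\end{theorem}
\begin{proof}
For a labeling $\varphi$ compatible with $\psi$, define the {\it scale} $w(e)$ of an edge $e$ to be the power of $2$ with
$$w(e)\le1+\beta(e)<2w(e).$$
There are $J$ possible scales. A {\it block} is the set of all edges of one scale in one row. The {\it type} of $\varphi$ consists of the scale of every edge and the set of labels used on every block.

A type is specified by giving the scales of the edges, the set of labels used in each row, and the scale attached to each of these labels. There are at most $2m/k$ rows, so the number of types is at most
$$J^m\cdot(2^k)^{2m/k}\cdot J^m=(4J^2)^m.$$
Since $W(\varphi,\psi)\le\prod_e w(e)^{-1}$, it is enough to prove that the set $\Phi$ of compatible labelings of any one type satisfies
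\begin{equation}\label{type}
\log|\Phi|\le\sum_e\log w(e)+23m.
\end{equation}

Assume that $\Phi\ne\emptyset$ and choose $\varphi$ uniformly from $\Phi$. For an edge $f$ in a block $B$, let $\pi(f)\in\{1,\ldots,|B|\}$ be the position of $\varphi(f)$ among the labels of $B$ in increasing order. The type is fixed, so $\pi(f)$ and $\varphi(f)$ determine each other. Fix an order of the columns, and let $Y_f$ be the list of all labels in the columns that come before the column of $f$. By the chain rule,
\begin{equation}\label{chain}
\log|\Phi|=H(\varphi)\le\sum_fH(\pi(f)\mid Y_f).
\end{equation}

Consider a block $B$ of size $\ell$ and scale $w$, and let $f\in B$. Let $R$ be the set of edges $e\in B$ such that $\psi(e)>\psi(f)$ and the column of $e$ comes before that of $f$. For each $e\in R$, the list $Y_f$ determines both $\pi(e)$ and the prediction of $e$ about $f$. Let $p_1<\cdots<p_s$ be the positions of the edges of $R$, and put $p_0=0$ and $p_{s+1}=\ell+1$. For $0\le g\le s$, call the open interval $(p_g,p_{g+1})$ the {\it gap} $g$. The {\it cost} of a gap is the number of predictions about $f$, made by edges of $R$, that would be false if $\pi(f)$ were in that gap. Let $g_0$ be the first gap of least cost. It is determined by $Y_f$.

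For a position $p$ in the gap $g$, put $z(p)=g-g_0$ and let $D(p)\ge1$ be the distance from $p$ to the nearer end of the gap. Define
$$Q(p\mid Y_f)=\frac{\ee^{-|z(p)|/w}}{3w}\cdot\frac1{2D(p)(D(p)+1)}.$$
At most two positions have the same pair $(z,D)$. Also $\sum_{z\in\mathbb Z}\ee^{-|z|/w}\le1+2w\le3w$ and $\sum_{D\ge1}1/(D(D+1))=1$. So $Q$ has sum at most $1$. Writing $z_f=z(\pi(f))$ and $D_f=D(\pi(f))$, and using $D(D+1)\le2D^2$, we get
\begin{equation}\label{code}
H(\pi(f)\mid Y_f)\le\log w+\log12+\mathbb E\left[\frac{|z_f|}{w}+2\log D_f\right].
\end{equation}

We first bound $z_f$. Let $n_f$ be the number of edges of $B$ that make a false prediction about $f$. The gap containing $\pi(f)$ has cost at most $n_f$, and hence so does $g_0$. Exactly $|z_f|$ edges of $R$ have positions between these two gaps, and each of them contributes to the cost of one of the two. So $|z_f|\le2n_f$. By (\ref{false}), each edge of $B$ makes fewer than $4w$ false predictions. Therefore, for every $\varphi\in\Phi$ and every order of the columns,
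\begin{equation}\label{offset}
\sum_{f\in B}\frac{|z_f|}{w}\le\frac2w\sum_{f\in B}n_f\le8\ell.
\end{equation}

Next we bound $D_f$. Fix $\varphi\in\Phi$ and let the order of the columns be uniformly random. We always have $D_f\le\ell$. For an integer $r$ with $1\le r<\ell$, let $q_f(r)$ be the number of edges $e\in B$ with $\psi(e)>\psi(f)$ and $|\pi(e)-\pi(f)|\le r$. If $D_f>r$, then none of these edges is in $R$. As $G$ is simple, the edges of $B$ lie in different columns, and so
$$\Pr(D_f>r)\le\frac1{1+q_f(r)}.$$
Divide $\{1,\ldots,\ell\}$ into $\lceil\ell/r\rceil\le2\ell/r$ intervals of length at most $r$. Among the edges whose positions lie in one interval, the edge $f$ with the $i$-th largest color has $q_f(r)\ge i-1$. Hence
$$\sum_{f\in B}\Pr(D_f>r)\le\frac{2\ell}r\left(1+\frac12+\cdots+\frac1r\right)\le\frac{2\ell}r(1+\log r).$$
Since $\log D\le\sum_{1\le r<D}1/r$, it follows that
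\begin{equation}\label{distance}
\sum_{f\in B}\mathbb E\log D_f\le2\ell\sum_{r\ge1}\frac{1+\log r}{r^2}\le6\ell.
\end{equation}

Finally, substitute (\ref{code}) into (\ref{chain}) and average over all orders of the columns. By (\ref{offset}) and (\ref{distance}), a block of size $\ell$ and scale $w$ contributes at most $\ell(\log w+\log12+8+12)\le\ell(\log w+23)$. This proves (\ref{type}). As $4\ee^{23}\le\ee^{25}$, the theorem follows.
\end{proof}

\section{The conclusion about $N(G,L)$}

Theorems \ref{th1}, \ref{th2} and \ref{th3} together give our main result.

\begin{theorem}\label{th4}
Let $G$ be a simple bipartite graph with $m$ edges and maximum degree at most $k$, and let every edge have a list of $k$ colors. Then
$$N(G,L)\ge\left(\frac{\ee^{-29}\,k}{(1+\log_2k)^2}\right)^m.$$
\end{theorem}
\begin{proof}
By (\ref{copies}), we may assume that $G$ is full. Let $\Sigma$ be the sum of $W(\varphi,\psi)$ over all compatible pairs $(\varphi,\psi)$. Theorems \ref{th1} and \ref{th2} give $\Sigma\ge(k/\ee^4)^m$, and Theorem \ref{th3} gives $\Sigma\le N(G,L)\,(\ee^{25}J^2)^m$.
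\end{proof}

Taking $G=K_{n,n}$, we find that every instance of the Dinitz problem has at least $(cn/\log^2(2n))^{n^2}$ solutions, for an absolute constant $c>0$. The number of Latin squares shows that the base cannot be larger than $(1+o(1))n/\ee^2$. We have not been able to remove the factor $\log^2 k$, which comes only from counting the types in Theorem \ref{th3}. Galvin's theorem also holds for multigraphs, but our proof of (\ref{distance}) needs $G$ to be simple.

\section{SDRs of a $(t,n)$-family in a matroid}

Let $\M$ be a finite matroid with rank function $r$. For a family $F=(A_1,\ldots,A_n)$ of subsets of its ground set, write $A_I=\bigcup_{i\in I}A_i$, and let $N(F)$ be the number of SDRs of $F$ whose elements form an independent set. We call $F$ a {\it $(t,n)$-family in $\M$} if $r(A_I)\ge|I|+t$ for every nonempty $I\subseteq[n]=\{1,\ldots,n\}$. Rado's theorem \cite{rado} says that $N(F)\ge1$ when $t=0$.

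Call $F$ a {\it sunflower} if $A_i=K\cup\{x_i\}$ for all $i$, where $|K|=t$ and $K\cup\{x_1,\ldots,x_n\}$ is an independent set of size $n+t$. A sunflower has $N(F)=U(t,n)$. Counting its SDRs by the representative of $A_n$ gives
\begin{equation}\label{rec}
U(t,n)=U(t,n-1)+t\,U(t-1,n-1).
\end{equation}

Let $F$ be a $(t,n)$-family in $\M$ with $t\ge1$. Call a nonempty set $I$ {\it tight} if $r(A_I)=|I|+t$. As in \cite{helu}, submodularity shows that the union of two intersecting tight sets is tight. Fix $i$. The maximal tight subsets of $[n]-\{i\}$ are then pairwise disjoint. We call them {\it $i$-classes}, and we call the closure of $A_C$ the {\it wall} of the $i$-class $C$. The union of two $i$-classes is not tight, so by submodularity two walls meet in rank at most $t-1$. Thus an independent set of size $t$ lies in at most one wall.

Replacing $A_i$ by a set $B$ gives a $(t,n)$-family if and only if $r(B)\ge t+1$ and $B$ lies in no wall. There is such a $B\subseteq A_i$ that is independent of size $t+1$. To find it, take an independent $t$-subset of $A_i$ and add an element of $A_i$ outside the wall containing it, or outside its closure if there is no such wall.

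Let $w_i(x)$ be the number of independent SDRs after $A_i$ is replaced by $\{x\}$, and let $w_i(B)=\sum_{x\in B}w_i(x)$. Then $w_i(A_i)=N(F)$. For $i\ne j$ we have
\begin{equation}\label{af}
w_i(A_j)\,w_j(A_i)\le N(F)^2.
\end{equation}
Indeed, the generating polynomial of the independent $n$-sets of $\M$ is Lorentzian \cite{alov,brandenhuh}. Hence, after the operators $\sum_{x\in A_l}\partial_x$ with $l\ne i,j$ are applied to it, we obtain a quadratic form with nonnegative coefficients whose Hessian $H$ has at most one positive eigenvalue. Such a matrix satisfies $(u^THu)(v^THv)\le(u^THv)^2$ for nonnegative vectors $u$ and $v$. Taking the indicator vectors of $A_i$ and $A_j$ gives (\ref{af}). The idea of applying an inequality of this kind to a minimizer comes from \cite{egorychev}.

\begin{theorem}\label{th5}
Every $(t,n)$-family $F$ in a matroid $\M$ satisfies $N(F)\ge U(t,n)$. If $\M$ is simple and $t\ge2$, then equality holds only for sunflowers.
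\end{theorem}
\begin{proof}
We use induction on $n$. The case $n=1$ is clear and the case $t=0$ is Rado's theorem, so let $n\ge2$ and $t\ge1$. If $y$ is not a loop, then the sets $A_l-\{y\}$ with $l\ne i$ form a $(t-1,n-1)$-family in $\M/y$. Hence
\begin{equation}\label{contract}
w_i(y)\ge U(t-1,n-1)\ge1.
\end{equation}
We may assume that every $A_i$ is independent of size $t+1$. When $\M$ is simple, (\ref{contract}) shows that deleting an element strictly decreases $N(F)$, so no case of equality is lost. Among such families, call those with the least value $N$ of $N(F)$ {\it minimal}. Call a family {\it good} if it has a tight set of size $n-1$.

Let $F$ be minimal, let $i\ne j$, and let $C$ be the $i$-class containing $j$. We claim the following.

(a) If $w_i(A_j)\le N$, then $A_i$ can be replaced so that the family remains minimal and $C\cup\{i\}$ is tight.

(b) If $w_i(A_j)<N$, then $C\cup\{i\}$ is already tight.

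Let $Z$ be the wall of $C$ and let $s_0=|A_i-Z|\ge1$. Let $f(s)$ be the least value of $w_i(B)$ over the independent $(t+1)$-sets $B$ with $|B-Z|=s$. Then $f(0)\le w_i(A_j)$ and $f(s_0)\le N$. Apply symmetric basis exchange \cite{brualdi}, in the truncation of $\M$ to rank $t+1$, to sets attaining $f(0)$ and $f(s)$ and to an element of the latter outside $Z$. It gives
$$f(1)+f(s-1)\le f(0)+f(s)\qquad(1\le s\le s_0),$$
and shows that all these values are defined. A set attaining $f(1)$ has $t$ elements in $Z$ and one outside $Z$, so it lies in no wall. It can therefore replace $A_i$, and this makes $C\cup\{i\}$ tight. By minimality, $f(1)\ge N$.

Suppose that $w_i(A_j)\le N$. If $f(1)\le f(0)$, then $f(1)\le N$. If $f(1)>f(0)$, then $f$ is strictly increasing on $\{0,\ldots,s_0\}$, and $f(1)\le f(s_0)\le N$. So $f(1)=N$, which proves (a). Under the hypothesis of (b) we are in the second case and $f(1)=f(s_0)$. Hence $s_0=1$, which proves (b).

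Now suppose that $F$ is minimal but not good. Let $I$ be a largest proper tight subset of $[n]$, so that $|I|\le n-2$. Take $j\notin I$, and let $C$ be a maximal proper tight set containing $j$. Since $|C|\le|I|$, there is an index $i\in I-C$. Then $C$ is an $i$-class and $I$ is a $j$-class. The set $C\cup\{i\}$ is proper, so it is not tight, and (b) gives $w_i(A_j)\ge N$. By (\ref{af}), $w_j(A_i)\le N$. By (a), we can replace $A_j$ so that the family remains minimal and $I\cup\{j\}$ is tight. Repeating this step, we reach a good minimal family.

In a good family, say with $[n-1]$ tight, some $x\in A_n$ lies outside the closure of $A_{[n-1]}$. By induction, $w_n(x)=N(A_1,\ldots,A_{n-1})\ge U(t,n-1)$. Applying (\ref{contract}) to the other $t$ elements of $A_n$ and using (\ref{rec}), we get $N\ge U(t,n)$.

It remains to treat equality when $\M$ is simple and $t\ge2$. If $n=2$, then $N(F)=(t+1)^2-|A_1\cap A_2|$, and equality means that $|A_1\cap A_2|=t$. Let $n\ge3$, and first let $F$ be good, as in the last paragraph. By induction, $(A_1,\ldots,A_{n-1})$ is a sunflower with common part $K$. Each $y\in A_n-\{x\}$ has $w_n(y)=U(t-1,n-1)<U(t,n-1)$, so $y$ is spanned by the independent set $A_{[n-1]}$. Let $S$ be the minimal subset of $A_{[n-1]}$ that spans $y$. Then $w_n(y)$ counts the SDRs of the sunflower that omit at least one element of $S$.

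A given element of $K$ is omitted by $U(t-1,n-1)$ SDRs. A given element outside $K$ is omitted by $t\,U(t-1,n-2)$ SDRs, and this is larger by (\ref{rec}). So $S\subseteq K$. For any two elements of $K$, some SDR uses the first and omits the second, so $|S|=1$. As $\M$ is simple, $y\in K$. Thus $F$ is a sunflower.

Finally, a family that differs from a sunflower in only one set is good. So we can follow the replacements above backwards from a good family, and we find that every family with $N(F)=U(t,n)$ is a sunflower.
\end{proof}

When $\M$ is a free matroid, Theorem \ref{th5} is the conjecture of Chang.

\end{document}
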